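# Synchronization of chaotic networks with long delay: Failure of the eigenvalue gap criterion and its restoration by noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Englert, Heiligenthal, Kinzel and Kanter showed that a Bernoulli network with a long coupling delay $\tau$ has a stable synchronization manifold when $|\gamma_1|<e^{-\lambda_{\max}\tau}$, and conjectured this criterion for all chaotic networks. We prove that the criterion is neither necessary nor sufficient, within their own model. For every strongly connected network, including a pair without self-feedback, there is a smooth map that gives exact zero-lag chaos synchronization for every $\tau\ge8$. The limits of the rescaled Lyapunov exponents of the different modes can even be prescribed independently.

We also prove that arbitrarily weak common noise restores the criterion. For maps and delay differential equations with contracting local dynamics, it then holds for every eigenvalue with an error of order $\ln(\tau/D)/\tau$, where $D$ is the noise amplitude.

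## I. Introduction

Identical nonlinear units that exchange delayed signals can follow one chaotic trajectory without any time shift. The stability of this synchronization manifold (SM) is governed by the master stability function (MSF) [1], which assigns a Lyapunov exponent $\lambda(\gamma)$ to each eigenvalue $\gamma$ of the coupling matrix.

For Bernoulli maps with one long delay, Englert et al. [2] obtained

$$\tau\lambda(\gamma)=\tau\lambda_{\max}+\ln|\gamma|\qquad(\tau\to\infty),\tag{1}$$

where $\lambda_{\max}$ is the exponent inside the SM. If $\gamma_1$ is the transversal eigenvalue of largest modulus, the stability criterion is

$$|\gamma_1|<e^{-\lambda_{\max}\tau}.\tag{2}$$

They conjectured Eq. (2) for every chaotic network of the same structure. It would exclude chaos synchronization of pairs, bipartite networks and directed rings, in line with the greatest common divisor rule of Ref. [3].

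Two general arguments support the conjecture. Flunkert et al. [4] derived the rotational symmetry of the MSF for orbits whose period is short compared with $\tau$, and passed to chaos through periodic orbit theory. Heiligenthal et al. [5] gave a leading-order derivation of Eq. (2) for weak chaos, that is, for a negative local Lyapunov exponent. Neither argument controls its error for time-dependent Jacobians, and laser simulations at finite delay show some deviations [6]. We know of no earlier counterexample in the limit $\tau\to\infty$.

This paper disproves the conjecture and proves a corrected version. Section II fixes the model. Section III constructs the counterexamples (Results 1 and 2). Section IV proves Eq. (1), with an error bound, for noisy maps and flows and extends it to several delays (Result 3).

We use four known ideas: the space-time representation of delay systems [7,8], the encoding of automata in smooth maps [9], finite-time consensus by polynomials of the coupling matrix [10], and the fractional moment estimate of localization theory [11].

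## II. Master stability function

### A. MSF with a single delay

We consider the model of Ref. [2] without delayed self-feedback,

$$x^i_t=\eta f(x^i_{t-1})+\sigma\sum_{j=1}^N G_{ij}f(x^j_{t-\tau}),\qquad \sigma=1-\eta,\tag{3}$$

with $0<\eta<1$ and $f:[0,1]\to[0,1]$. A history consists of $\tau$ consecutive vectors $x_t$. Along a synchronized trajectory $s_t$, the MSF $\lambda(\gamma)$ is the maximal Lyapunov exponent of

$$\xi_t=\eta f'(s_{t-1})\xi_{t-1}+\sigma\gamma f'(s_{t-\tau})\xi_{t-\tau}.\tag{4}$$

One has $\lambda_{\max}=\lambda(1)$ and $\lambda(\bar\gamma)=\lambda(\gamma)$.

### B. Local Lyapunov exponent

The local exponent is obtained by dropping the delayed term of Eq. (4). Fix any $\rho\in(0,1)$. All our counterexamples obey

$$\eta\max|f'|\le\rho .\tag{5}$$

An isolated unit is then a contraction, and the local exponent is at most $\ln\rho$ on every trajectory. The examples are therefore weakly chaotic in the sense of Ref. [5], uniformly in $\tau$.

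### C. Graph spectrum

The matrix $G$ is nonnegative and irreducible, with unit row sums. Thus $G\mathbf 1=\mathbf 1$ and $\|G\|_\infty=1$. By the Perron-Frobenius theorem, the eigenvalue $1$ is algebraically simple and has a positive left eigenvector $\pi$ with $\pi^T\mathbf 1=1$.

Let $Q_G(z)$ be the characteristic polynomial divided by $z-1$, normalized to $Q_G(1)=1$. The Cayley-Hamilton theorem gives $(G-1)Q_G(G)=0$, so the range of $Q_G(G)$ is spanned by $\mathbf 1$. Since also $\pi^TQ_G(G)=\pi^T$, we obtain

$$Q_G(G)=\mathbf 1\pi^T.\tag{6}$$

This identity does not require an eigenvalue gap.

## III. Analytic results

Write $t=k\tau+j$ with $0\le j<\tau$, and call $k$ the row and $j$ the column of the cell $t$. In Eq. (3), a cell receives input from its left neighbour $t-1$ and, through $G$, from the cell $t-\tau$ above it.

A signal that stays in one column picks up one factor $G$ per row. A signal that drifts once through all columns arrives with one factor fewer. We use this difference to make the network evaluate polynomials of $G$.

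### A. Letters and amplitudes

Take a finite alphabet and a sequence of letters $e_t$. Define the windows $w_t=(e_t,\dots,e_{t-6})$, and suppose that $e_t=\Psi(w_{t-\tau})$ for some rule $\Psi$. To each possible window $b=(b_0,\dots,b_6)$ assign a smooth function $\psi_b:\mathbb R\to\mathbb R$. These functions may depend on $\eta$, subject to $\sup|\psi_b'|=O(\eta^{-1/2})$.

Appendix A proves the following. There are numbers $c(a)$, one for each window $a$, such that for small $\eta$ and any $R$ one can find $\delta>0$ and a $C^\infty$ map $f$ obeying Eq. (5) and

$$f\big(\eta c(a)+\sigma c(b)+\delta v\big)=c\big(\Psi(b),a_0,\dots,a_5\big)+\delta\,\psi_b(v)\tag{7}$$

for all windows $a,b$ and all $|v|\le R$.

Now make the ansatz

$$x_t=\big[\eta c(w_{t-1})+\sigma c(w_{t-\tau})\big]\mathbf 1+\delta v_t .\tag{8}$$

Equation (7) gives $f(x_t)=c(w_t)\mathbf 1+\delta u_t$. Because $G\mathbf 1=\mathbf 1$, Eq. (3) becomes

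$$v_t=\eta u_{t-1}+\sigma Gu_{t-\tau},\qquad u_t=\psi_{w_{t-\tau}}(v_t),\tag{9}$$

where functions act componentwise. This reduction is exact as long as $\|v_t\|_\infty\le R$. We call $u_t\in\mathbb R^N$ the amplitude of the cell $t$.

### B. A program with four registers

Let $\tau\ge8$. The registers $r_0,r_1,r_2,r_3$ of a row are its amplitudes in columns $0,2,4,6$.

A program is a finite cyclic list of lines $\ell$. Each line is either a *linear line* or a *lap*, and it specifies functions $\psi_{\ell,0},\dots,\psi_{\ell,6}$. No two laps are adjacent. The alphabet consists of a blank, a *runner* $*$, and the line numbers, which we call *heads*. The letter rule is:

- If $b_0$ is a head $\ell$, then $\Psi(b)=\ell+1$ when $\ell$ is linear or $b_1=*$. Otherwise $\Psi(b)=\ell$.
- If $b_0$ is not a head, then $\Psi(b)=*$ when $b_1=*$, or when $b_6$ is a head $\ell$ and line $\ell+1$ is a lap. Otherwise $\Psi(b)$ is blank.

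The amplitude rule is:

- If $b_0=*$ or $b_1=*$, then $\psi_b(v)=v/\sqrt{\sigma\eta}$.
- Otherwise, if $b$ contains exactly one head $b_j=\ell$, then $\psi_b=\psi_{\ell,j}$.
- In all remaining cases $\psi_b=0$.

We use the letter sequence with one head per row, placed in column $0$, and with runners only where the heads create them. The head names the line that is executed in the next row. We need three kinds of lines. Every $\psi_{\ell,j}$ that is not mentioned is zero.

**Scaling.** Take $\psi_{\ell,2j}(v)=\alpha_jv/\sigma$ for $j=0,\dots,3$. The left neighbour of each register has amplitude zero, so Eq. (9) gives $r_j\mapsto\alpha_jGr_j$. All other amplitudes of the row vanish. Every line of the two other kinds will be preceded by a scaling line.

**Addition.** Take $\psi_{\ell,2i}(v)=v/\sigma$ for all $i$, and $\psi_{\ell,2j-1}(v)=\alpha\sigma v$ for one $j\in\{1,2,3\}$. Column $2j-1$ receives the amplitude $\alpha\sigma\eta Gr_{j-1}$. Hence $r_j\mapsto G(r_j+\alpha\eta^2r_{j-1})$, while the other registers are multiplied by $G$.

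These two kinds are the linear lines. If we scale $r_j$ by $\eta^2$ before the addition and four times by $\eta^{-1/2}$ afterwards, we obtain $r_j\mapsto r_j+\alpha r_{j-1}$, apart from a factor $G^6$ common to all registers. Commutators of these operations add any multiple of $r_i$ to $r_j$ for $i<j$. The number of lines does not depend on $\eta$ or $\tau$, and all slopes are $O(\eta^{-1/2})$.

**Lap with function $\varphi$.** Let $\varphi$ be smooth with bounded derivative. Take $\psi_{\ell,2}(v)=\varphi(v/\sigma)$ and $\psi_{\ell,4}(v)=v/\sigma$. In each row of the lap, $r_1\mapsto\varphi(Gr_1)$ and $r_2\mapsto Gr_2$.

The preceding line has written a runner into column $6$, where the amplitude is $r_3$. Suppose that the runner is at time $t$ with amplitude $r$. The cells $t+1$ and $t+\tau-1$ have amplitude zero, so

$$u_{t+\tau}=\sqrt{\sigma/\eta}\;Gr,\qquad u_{t+\tau+1}=Gr .$$

The runner thus advances by $\tau+1$ time steps and collects one factor $G$. Measured from the start of its initial row, its position after $\tau-6$ moves is

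$$6+(\tau-6)(\tau+1)=(\tau-5)\tau .$$

This is column $0$, where the runner is absorbed and the head changes to $\ell+1$. A lap therefore lasts $L=\tau-5$ rows and acts as

$$(r_0,r_1,r_2,r_3)\mapsto\big(G^{L-1}r_3,\;(\varphi\circ G)^L(r_1),\;G^Lr_2,\;0\big).\tag{10}$$

In particular, the letter sequence is periodic. A program with $J$ laps has a period of $J\tau+O(1)$ rows.

We assemble the lines into two blocks. Each starts from registers $(u,0,0,0)$. Each ends with a *return*: put $r_0+r_1+r_2$ into $r_3$, clear the other registers, and run a lap with $\varphi=\mathrm{id}$. The sum is then in $r_0$, and the other registers are zero. In the formulas for the blocks we suppress powers of $G$ that are common to all registers.

**Filter block (three laps).** Fix $d\ge0$ and real numbers $A_0,A_1,A_2,B_0,B_1$, and put $\theta=e^{-dL}$. Copy $u$ into all registers and run a lap with $\varphi(v)=e^{-d}v$. This gives $(u,\theta Gu,Gu,0)$. Linear lines turn it into

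$$\big(u,\;A_1u+B_1\theta Gu,\;A_2Gu,\;A_0u+B_0\theta Gu\big).$$

A lap with $\varphi=\mathrm{id}$ gives

$$\big(A_0u+B_0\theta Gu,\;A_1Gu+B_1\theta G^2u,\;A_2G^2u,\;0\big).$$

After the return, and with the common factor restored, the block has produced

$$u\mapsto G^{3\tau+O(1)}P(G)u,\qquad P(z)=A_0+A_1z+A_2z^2+\theta z(B_0+B_1z).\tag{11}$$

The lines themselves do not depend on $\tau$, although $\theta$ does.

**Iteration block (two laps).** Move $u$ to $r_1$, run a lap with $\varphi$, and return. On the SM this block maps the scalar $u$ to the iterate $\varphi^L(u)$. In the linearization, $G$ is replaced by $\gamma$, and the mode $\gamma$ is multiplied by

$$\gamma^{2\tau+O(1)}(\varphi^L)'(u).\tag{12}$$

Our programs begin with the scaling $(1,0,0,0)$, followed by blocks. The last block iterates a smooth map $g:[-1,1]\to[-1,1]$ whose Lyapunov exponent equals $h$ for Lebesgue almost every initial point. Appendix B provides such a map for every $h>0$.

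As initial histories we take Eq. (8) on the last row of the period, with arbitrary $\|v_t\|_\infty<\sqrt{\sigma\eta}$. They form an open ball $\mathcal B_\tau$ in the maximum norm, centred on the SM, with radius $\delta\sqrt{\sigma\eta}$. In this row only $r_0,r_1,r_2$ can be nonzero, and $r_0\in(-1,1)^N$. The first line of the program erases $r_1$ and $r_2$.

At the end of every later period, the state of the network is determined by $r_0$ alone. Hence $\lambda(\gamma)$ is the growth rate of the product of the factors (11) and (12).

### C. Synchronization without an eigenvalue gap

Factor $Q_G$ into real polynomials of degree at most two. Use one filter block for each factor, with $d=B_0=B_1=0$, and then iterate $g$. By Eq. (6), the filters produce

$$u\mapsto(\pi^Tu)\,\mathbf 1,\qquad|\pi^Tu|\le1 .$$

At this moment $f(x_t)$ is synchronized along a complete row, so the network remains on the SM forever. From then on, each period applies $g^L$.

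All amplitudes are bounded independently of $\tau$. Indeed, the number of linear lines is fixed, $\|G\|_\infty=1$, and $g$ acts only inside $[-1,1]$. We can therefore choose the parameters in the order: program, $\eta$, $R$, and finally $\delta$ and $f$. None of them depends on $\tau$.

The number $\pi^Tu$ is a nonconstant affine function of the history, so it is a typical point of $g$ for almost every history. Thus $\tau\lambda_{\max}=hL/(J\tau+O(1))$. Choosing $h=J\Lambda_0$ proves the first result.

**Result 1.** *Let $G$ be any strongly connected network, $\Lambda_0>0$ and $0<\rho<1$. There are $\eta$ and a $C^\infty$ map $f$, independent of $\tau$ and obeying Eq. (5), such that the following holds for every $\tau\ge8$. Every history in a ball $\mathcal B_\tau$, whose radius does not depend on $\tau$, synchronizes exactly after $O(\tau^2)$ steps. For almost every such history,*

$$\lambda_{\max}>0,\qquad\tau\lambda_{\max}=\Lambda_0+O(1/\tau),$$

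*and $\lambda(\gamma)=-\infty$ for all transversal eigenvalues $\gamma$.*

For a pair without self-feedback, $Q_G(z)=(1+z)/2$ and one filter suffices. The pair synchronizes after $3\tau^2+O(\tau)$ steps, although $|\gamma_1|=1$ and $e^{-\lambda_{\max}\tau}$ is as small as we like. Hence Eq. (2) is not necessary.

### D. Prescribed Lyapunov exponents

Let $z_0=1,z_1,\dots,z_m$ be distinct nonzero numbers with $\operatorname{Im}z_k\ge0$. Let $\Lambda_0>0$, and let $\Lambda_1,\dots,\Lambda_m$ be arbitrary real numbers. For $k\ge1$, let $Q_k$ be the real polynomial of lowest degree with $Q_k(z_k)=0$ and $Q_k(1)=1$. We use the filters

$$P_k(z)=Q_k(z)+e^{-d_kL}z(1-z)\quad(k\ge1),\qquad P_0(z)=1-z+e^{-d_0L}z,$$

with $P_0$ last. They are followed by an iteration block with $\varphi(v)=e^{d_0}v$ and one with $\varphi=g$. The program has $J=3m+7$ laps. Choose

$$h=J\Lambda_0,\qquad d_k=d_0+J\big(\Lambda_0+\ln|z_k|-\Lambda_k\big),\tag{13}$$

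with $d_0>0$ so large that every $d_k$ is positive. Equation (13) also holds for $k=0$.

On the SM, the filters with $k\ge1$ act as the identity. The factor $P_0(1)=e^{-d_0L}$ is cancelled exactly by the next block. The synchronized amplitudes are therefore bounded independently of $\tau$, and one period again applies $g^L$. We choose $\eta,R,\delta,f$ as before.

During one period the mode $\gamma$ is multiplied by

$$\gamma^{J\tau+O(1)}\,e^{d_0L}\,(g^L)'(u)\prod_{k=0}^mP_k(\gamma).\tag{14}$$

At $\gamma=z_k$, the factor $P_k$ is a nonzero constant times $e^{-d_kL}$, and all other $P_j$ have nonzero limits. Taking logarithms and averaging along the orbit of $g$, we find

$$\tau\lambda(z_k)=\ln|z_k|+\frac{h+d_0-d_k}{J}+O(1/\tau).$$

Away from the points $z_k$ and $\bar z_k$, no factor $P_j$ is small. With Eq. (13) we obtain the second result.

**Result 2.** *For any such $z_k,\Lambda_k$ and any $0<\rho<1$, there are $\eta$ and a $C^\infty$ map $f$, independent of $\tau$ and obeying Eq. (5), such that almost every synchronized history in $\mathcal B_\tau$ has*

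$$\tau\lambda(z_k)=\Lambda_k+O(1/\tau),\qquad k=0,\dots,m.\tag{15}$$

*At every other nonzero $\gamma$ with $\operatorname{Im}\gamma\ge0$, one has $\tau\lambda(\gamma)\to\Lambda_0+d_0/J+\ln|\gamma|$.*

For the bidirectional triangle, take $z_1=-1/2$, $\Lambda_0=0.1$ and $\Lambda_1=1$. For all large $\tau$, Eq. (2) holds but the SM is unstable. Hence Eq. (2) is not sufficient either. More generally, apart from $\lambda(\bar\gamma)=\lambda(\gamma)$, there is no universal relation between the limiting exponents at the distinct nonzero eigenvalues of a network.

The construction also shows where the earlier arguments fail. Every periodic orbit in our attractor has a period of order at least $\tau^2$, outside the regime analysed in Ref. [4]. Reference [5] neglects a change of order $1/\tau$ in the local term. Our runner makes about $\tau$ more local steps than the resting registers. Such a change therefore alters its weight by a finite factor and destroys the cancellation in Eq. (14).

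## IV. Comparison with noisy systems

We now show that noise excludes such cancellations. Linear delay equations with multiplicative noise have been used as models of chaotic delay systems [12]. Here the noise acts on the nonlinear network itself.

Let $x^i\in\mathbb R^d$, and let the delays be $\tau_l=p_l\tau$ with positive integers $p_l$. We treat the maps

$$x^i_t=F(x^i_{t-1})+\sum_{l=1}^M\Big[\eta_lH(x^i_{t-\tau_l})+\sigma_l\sum_jG_{l,ij}H(x^j_{t-\tau_l})\Big]\tag{16}$$

together with the flows $\dot x^i(t)=F(x^i(t))+\dots$ that have the same delayed terms. The matrices $G_l$ commute and have unit row sums. The functions $F$ and $H$ are smooth with bounded Jacobians. For maps, piecewise smoothness is enough.

The noise consists of independent kicks

$$X\mapsto\kappa X+\omega ,$$

applied to the local term $F(x^i_{t-1})$ of a map or to the state $x^i$ of a flow. The variables $\kappa-1$ and the components of $\omega$ are independent centred Gaussians with standard deviation $D\in(0,1]$. All units receive the same kick, so the SM stays invariant. Kicks occur either at the positive multiples of $\tau\ge1$ or, for integer $\tau$, at all positive integer times. The synchronized initial history is arbitrary.

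A mode is specified by the numbers $\beta_l=\eta_l+\sigma_l\gamma_{k,l}$, where $\gamma_{k,l}$ is its eigenvalue of $G_l$. For maps it obeys

$$\xi_t=\kappa\,\mathrm DF(s_{t-1})\xi_{t-1}+\sum_l\beta_l\,\mathrm DH(s_{t-\tau_l})\xi_{t-\tau_l},\tag{17}$$

with $\kappa=1$ at times without a kick. For flows it obeys the corresponding differential equation, with jumps $\xi\mapsto\kappa\xi$. We define $\tau\lambda(\beta)$ as the upper limit of $n^{-1}$ times the logarithm of the norm of the propagator from time $0$ to time $n\tau$. Histories carry the supremum norm.

Let $\kappa_m$ be the gain of the kick at time $m\tau$, let $X_m$ be the vector it acts on, and put $b_m=(1+|X_m|^2)^{1/2}$. Let $\Pi_n(w)$ be the propagator in which $\kappa_1,\dots,\kappa_n$ are multiplied by $w\in\mathbb C$, while the trajectory is kept fixed. We assume that, almost surely,

$$\limsup_n\frac1n\sum_{m\le n}b_m^2<b^2,\qquad\limsup_n\frac1n\ln\max_{|w|\le e^{\mu\tau}}\|\Pi_n(w)\|\le U\tag{18}$$

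for some constants $b$, $U$ and $\mu>0$. The second condition expresses that chaos remains weak when the local exponent is raised by $\mu$.

Appendix C verifies Eq. (18) in the following two cases, with constants independent of $\tau$ and of $D\le D_0\le1$:

1. Maps with bounded $F$ and $(1+D_0)\sup\|\mathrm DF\|<1$.
2. Flows with bounded $H$ and $v\cdot\mathrm DF\,v\le-a|v|^2$ for all $v$, where $a>D_0$.

**Rescaling.** We use a stepwise version of the substitution in Ref. [5]. Put $\xi_t=z^{\lfloor t/\tau\rfloor}\zeta_t$ in the equation with coefficients $\beta_lz^{p_l}$. Then $\zeta$ solves the equation with coefficients $\beta_l$ and gains $\kappa_m/z$. With $\Gamma(w)=\limsup n^{-1}\ln\|\Pi_n(w)\|$, this gives

$$\tau\lambda(\beta_1z^{p_1},\dots,\beta_Mz^{p_M})=\ln|z|+\Gamma(1/z),\qquad\tau\lambda(\beta)=\Gamma(1).\tag{19}$$

It remains to compare $\Gamma(1)$ with $\Gamma(1/z)$.

**Randomness at fixed trajectory.** Given the past, $(\kappa_m-1,\omega_m)/D$ is a standard Gaussian vector. Express it in an orthonormal basis that depends measurably on $X_m$ and has first vector $(1,-X_m)/b_m$. For all $m$, the new coordinates are independent standard Gaussians, and they are independent of the other kicks.

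The outcome $\kappa_mX_m+\omega_m$ does not depend on the first coordinate. By induction, the whole trajectory is a function of the remaining coordinates and the other kicks. Denote this information by $\mathcal F$. Conditioned on $\mathcal F$, all Jacobians are fixed, and the $\kappa_m$ are independent Gaussians with standard deviations $D/b_m$.

**Absence of strong cancellations.** If a real random variable $\kappa$ has density at most $p$, then $\mathbb E|\kappa-c|^{-1/2}\le\sqrt{8p}$ for every real $c$. The extreme case is the uniform density around $c$.

For operators $A$ and $B\ne0$, applying a norming functional of $B$ shows that $\|A+\kappa B\|\ge\|B\|\,|\kappa-c|$ for some real $c$. Since $8/\sqrt{2\pi}<3.2$, the conditional average over $\kappa_m$ obeys

$$\mathbb E\,\|A+\kappa_mB\|^{-1/2}\le(3.2\,b_m/D)^{1/2}\,\|B\|^{-1/2}.\tag{20}$$

Fix $w\in\{1,1/z\}$ and write $\Pi=\Pi_n(w)$. This operator is affine in each $\kappa_m$. For a set $S\subset\{1,\dots,n\}$ with $\nu$ elements, let $\kappa_S$, $b_S$ and $\partial_S$ denote the products of $\kappa_m$, $b_m$ and $\partial/\partial\kappa_m$ over $m\in S$. The operator $\partial_S\Pi$ does not depend on the gains in $S$. Applying Eq. (20) to these gains one after another gives, with the convention $0/0=0$,

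$$\mathbb E\left(\frac{\|\partial_S\Pi\|}{b_S\|\Pi\|}\right)^{1/2}\le(3.2/D)^{\nu/2}.$$

We also have $\mathbb E|\kappa_S|^{1/2}\le2^{\nu/4}$. The Cauchy-Schwarz inequality then yields

$$\mathbb E\,Y_S^{1/4}\le(5/D)^{\nu/4},\qquad Y_S=\frac{|\kappa_S|\,\|\partial_S\Pi\|}{b_S\|\Pi\|}.$$

By subadditivity of the fourth root and Markov's inequality, the bound

$$\sum_{|S|=\nu}Y_S\le n^{12}\binom n\nu^4(5/D)^\nu$$

fails with probability at most $n^{-3}$. By the Borel-Cantelli lemma, it holds almost surely for all large $n$ and all $1\le\nu\le n$.

For large $n$, Eq. (18) and the inequality between arithmetic and geometric means give $b_S\le(b^2n/\nu)^{\nu/2}$. Using $\binom n\nu\le(en/\nu)^\nu$, we find for $T_\nu=\sum_{|S|=\nu}\kappa_S\partial_S\Pi$ that

$$\|T_\nu\|\le n^{12}\Big(\frac{en}{\nu}\Big)^{5\nu}\Big(\frac{5b}{D}\Big)^{\nu}\|\Pi_n(w)\|.\tag{21}$$

**Comparison of the two modes.** Assume $4e^{-\mu\tau/2}\le|z|\le1$, and let $w'$ be the other one of the numbers $1$ and $1/z$. Taylor expansion in the gains gives, with $T_0=\Pi_n(w)$,

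$$\Pi_n(w')=\sum_{\nu=0}^nT_\nu\,(w'/w-1)^\nu.\tag{22}$$

We split the sum at $\nu=\alpha n$, where $0<\alpha\le1$.

For $\nu\le\alpha n$ we use Eq. (21), the bound $|w'/w-1|\le2/|z|$, and the fact that $(en/\nu)^\nu$ increases with $\nu$. Each term is at most $n^{12}e^{nE}\|\Pi_n(w)\|$, where

$$E=\alpha\ln\frac{10\,e^5b}{\alpha^5D|z|}.$$

For $\nu>\alpha n$ we use Cauchy's estimate on the disc of radius $e^{\mu\tau}-|w|$ around $w$. Our assumption on $z$ implies

$$\frac{|w'-w|}{e^{\mu\tau}-|w|}\le e^{-\mu\tau/2}\le\frac14 .$$

The $\nu$-th term is therefore at most $e^{-\mu\tau\nu/2}$ times the maximum in Eq. (18). Combining both ranges,

$$\Gamma(w')\le\max\big\{\Gamma(w)+E,\;U-\alpha\mu\tau/2\big\}.\tag{23}$$

The event of probability one on which this holds does not depend on $\alpha$. We may thus choose $\alpha$ so that the second entry equals $\Gamma(1)-1$. For $w'=1$, Eq. (23) forces $\Gamma(1)\le\Gamma(1/z)+E$. For $w=1$, it gives $\Gamma(1/z)\le\Gamma(1)+E$. Equation (19) completes the proof of the third result.

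**Result 3.** *Assume Eq. (18), and fix $z\in\mathbb C$ with $4e^{-\mu\tau/2}\le|z|\le1$. Almost surely, if*

$$\alpha=\frac{2\,[U+1-\tau\lambda(\beta)]}{\mu\tau}\le1,$$

*then*

$$\big|\tau\lambda(\beta_1z^{p_1},\dots,\beta_Mz^{p_M})-\tau\lambda(\beta)-\ln|z|\big|\le\alpha\ln\frac{10\,e^5b}{\alpha^5D|z|}.\tag{24}$$

No mixing or stationarity of the trajectory is needed, and there is no sign condition on the Jacobians.

### A. Networks with a single delay time

Take one delay without self-feedback, in case 1 or 2, with $\lambda_{\max}\ge0$. Set $\beta=\sigma$ and $z=\gamma$. Then $\alpha\le2(U+1)/(\mu\tau)$, and the right side of Eq. (24) increases with $\alpha$. For large $\tau$ we obtain

$$\big|\tau\lambda(\gamma)-\tau\lambda_{\max}-\ln|\gamma|\big|\le\frac C\tau\ln\frac{\tau}{D|\gamma|},\tag{25}$$

with $C$ independent of $\tau$, $D$ and $\gamma$.

The remaining eigenvalues, with $|\gamma|<4e^{-\mu\tau/2}$, are stable for large $\tau$. Indeed, the propagator is a polynomial in $\gamma$. The rescaling, Eq. (18) and the maximum principle give $\tau\lambda(\gamma)\le U+\ln4-\mu\tau/2$.

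Thus Eq. (2) determines the stability of every such network, up to the margin in Eq. (25). Here $\lambda_{\max}$ is the exponent of the noisy trajectory. The margin tends to zero even if the noise decreases as $D=e^{-o(\tau)}$.

Case 1 includes the maps of Sec. III, extended by constants outside $[0,1]$. It also includes the tent maps of Ref. [2] for coupling $\sigma>0.86$, a range that contains the transition observed there near $0.9$. Case 2 includes networks of Ikeda oscillators.

### B. Networks with multiple delay times

Consider a pair in which every coupling has odd $p_l$ and every self-feedback has even $p_l$. The transversal coefficients are the longitudinal ones multiplied by $(-1)^{p_l}$. In case 1 or 2, with $\lambda_{\max}\ge0$, Eq. (24) with $z=-1$ gives

$$\tau\lambda_\perp=\tau\lambda_{\max}+O\big(\tau^{-1}\ln(\tau/D)\big).$$

The SM is unstable as soon as $\tau\lambda_{\max}$ exceeds this error. This extends the parity rule of Ref. [2] from Bernoulli maps to noisy maps and flows of any dimension.

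## V. Summary

The criterion $|\gamma_1|<e^{-\lambda_{\max}\tau}$ does not hold for all deterministic chaotic networks, even with smooth, contracting units and arbitrarily long delay. With a suitable map, every strongly connected network synchronizes at any prescribed limiting value of $\tau\lambda_{\max}$. The exponents of its modes can also be chosen independently. With arbitrarily weak common noise in gain and offset, the criterion becomes a theorem for every network, with the error bound (25).

Our counterexamples are tuned to the spectrum of $G$, and we do not claim that they are typical. The results do not decide the criterion for noise-free tent maps or noise-free flows. We have not verified Eq. (18) for the Lang-Kobayashi equations.

## Appendix A: Construction of the map $f$

Number the letters $0,\dots,q$, choose $K\ge16q/\rho$, and put

$$c(a)=\frac14+\sum_{j=0}^6a_jK^{-j-1}\in\Big[\frac14,\frac12\Big].$$

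If two windows first differ at index $j$, their codes differ by at least $\frac12K^{-j-1}$ and at most $2qK^{-j-1}$.

Equation (7) prescribes the value $c(\Psi(b),a_0,\dots,a_5)$ at the node $\eta c(a)+\sigma c(b)$. Compare two nodes.

- Suppose that they have the same $b$, and that their windows $a$ first differ at index $j$. Their distance is at least $\frac\eta2K^{-j-1}$, and their values differ by at most $2qK^{-j-2}$. The difference quotient is at most $4q/(K\eta)\le\rho/(4\eta)$ in modulus.
- Suppose that they have different $b$. Their distance is at least $\frac\sigma2K^{-7}-\eta$, so the difference quotient stays bounded as $\eta\to0$.

For small $\eta$, the nodes are therefore distinct, and all difference quotients and all slopes $\psi_b'$ are at most $\rho/(4\eta)$ in modulus. This choice of $\eta$ does not involve $R$.

Define $f$ by Eq. (7) for $|v|\le R+1$. For small $\delta$, these intervals are disjoint, and both they and their images lie in $(0,1)$. Join neighbouring pieces by straight lines, and continue $f$ by constants at both ends. As $\delta\to0$, the slopes of the lines tend to the difference quotients above. Hence $f$ has Lipschitz constant at most $\rho/(2\eta)$ for small $\delta$. Rounding the finitely many corners, outside the intervals $|v|\le R$, gives a $C^\infty$ map obeying Eqs. (5) and (7).

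## Appendix B: A smooth map with given Lyapunov exponent

For $0\le a<1$, the Blaschke product $\zeta(\zeta-a)/(1-a\zeta)$ defines an odd circle map $\phi\mapsto\Theta(\phi)$ with

$$\Theta'(\phi)=\frac{2-2a\cos\phi}{|e^{i\phi}-a|^2}>1 .$$

The product vanishes at the origin, so all its positive powers have mean zero on the circle. Hence $\Theta$ preserves Lebesgue measure. This measure is ergodic, because a smooth expanding circle map has a unique absolutely continuous invariant probability measure, and that measure is ergodic [13]. The Lyapunov exponent is

$$\frac1{2\pi}\int_0^{2\pi}\ln\Theta'\,d\phi=\ln\big(1+\sqrt{1-a^2}\big).$$

The relation $g_a(\cos\phi)=\cos\Theta(\phi)$ defines a rational map of $[-1,1]$ without poles on this interval. We have $|g_a'(\cos\phi)|=\Theta'(\phi)\,|\sin\Theta(\phi)|/|\sin\phi|$, and $\ln|\sin\phi|$ is integrable. By the ergodic theorem, $g_a$ has the same exponent almost everywhere.

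These exponents fill $(0,\ln2]$, so a suitable iterate $g$ of some $g_a$ has any given exponent $h>0$. We extend $g$ smoothly to $\mathbb R$ with bounded derivative.

## Appendix C: Verification of Eq. (18)

Let $\zeta$ evolve with $\Pi_n(w)$, where $|w|\le e^{\mu\tau}$, and put $\chi_t=e^{\mu(t\bmod\tau)}\zeta_t$. This substitution leaves the delayed terms unchanged, raises the local rate by $\mu$, and replaces $w$ by $we^{-\mu\tau}$, which has modulus at most one.

Put $B_l=|\beta_l|\sup\|\mathrm DH\|$ and $B=\sum_lB_l$. For all such $w$ and all histories of norm one, $|\chi|$ is bounded by a scalar majorant $y$ with initial history $e^{\mu\tau}$.

In case 1, let $\rho=\sup\|\mathrm DF\|$ and choose $\mu>0$ with $\rho'=e^\mu\rho(1+D_0)<1$. The majorant obeys

$$y_t=e^\mu\rho\,|\kappa|\,y_{t-1}+\sum_lB_l\,y_{t-\tau_l}.$$

In case 2, choose $\mu=(a-D_0)/2$. The majorant obeys

$$\dot y=(\mu-a)y+\sum_lB_l\,y(t-\tau_l),$$

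with jumps $y\mapsto|\kappa|y$.

Each kick is independent of the past. The mean of $y$ therefore obeys the same equation with $|\kappa|$ replaced by $\mathbb E|\kappa|\le1+D_0$. Kicks are at least one time unit apart. The averaged local propagator over a time $t$ is thus at most $\rho'^{\,t}$ in case 1 and $e^{D_0-\mu t}$ in case 2. By variation of constants, the running maximum of $\mathbb Ey$ grows during each interval of length $\tau$ by at most the factor

$$e^U=1+\frac B{1-\rho'}\qquad\text{or}\qquad e^U=e^{D_0}\Big(1+\frac B\mu\Big),$$

respectively.

The supremum of $y$ on one such interval is at most the product of $\max(1,|\kappa|)$ over its kicks, times the initial value plus the accumulated delayed terms. These two factors are independent, so the supremum on the $n$-th interval has mean at most $C_\tau e^{Un}$. Markov's inequality and the Borel-Cantelli lemma give the second condition of Eq. (18).

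The first condition is immediate in case 1, because $F$ is bounded. In case 2, the states $X$ and $X'$ just before two consecutive kicks satisfy

$$|X'|\le e^{-a}\big(|\kappa||X|+|\omega|\big)+C,$$

with $C$ independent of $\tau$. They are dominated by an affine recursion with independent, identically distributed coefficients and $e^{-2a}\mathbb E\kappa^2\le e^{2(D_0-a)}<1$. This recursion approaches its stationary solution almost surely. That solution has a second moment bounded uniformly in $\tau$ and $D\le D_0$. It is a function of the independent kicks, so it remains ergodic when sampled at the multiples of $\tau$. The ergodic theorem gives the first condition.
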